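\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\sharpP}{\#\mathsf P}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\begin{document}

\title{Toric Promotion with Reflections and Refractions on Cacti}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams, Defant, and Striker found the orbit sizes of toric promotion with reflections and refractions on forests and on cycles with an even number of refraction edges, and they asked about cycles with an odd number. We answer their question. More generally, we give closed formulas for all graphs with at most one cycle in each component and for all cacti in which every cycle has an even number of refraction edges. In contrast, we prove that computing orbit sizes is $\sharpP$-hard on cacti with just one refraction edge. For an arbitrary graph, we use the mountain climbing theorem to describe the orbits in terms of those of the blocks. It follows that computing orbit sizes on cacti is polynomial-time equivalent to counting the satisfying assignments of a Boolean formula.
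\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Combinatorial Billiards}

Defant \cite{Defant} defined \emph{toric promotion}, a cyclic counterpart of Sch\"utzenberger's promotion, and computed its orbit sizes on forests. Adams, Defant, and Striker \cite{ADS} recognized this operator as a discretized billiards system in a torus, and they extended it by allowing the beam of light to refract. We begin with their definition.

Let $G=(V,E)$ be a simple graph with $n\geq 3$ vertices, and put $N=n-1$. Each edge $f$ is declared to be either a \dfn{reflection edge}, with $\sgn(f)=1$, or a \dfn{refraction edge}, with $\sgn(f)=-1$. The \dfn{sign} of a walk is the product of the signs of its edges. A cycle is \dfn{balanced} if it has an even number of refraction edges and is \dfn{unbalanced} otherwise. A \dfn{state} is a triple $(\sigma,i,\epsilon)$ consisting of a bijection $\sigma\colon V\to\Z/n\Z$, an element $i\in\Z/n\Z$, and a sign $\epsilon$. Writing $f=\{\sigma^{-1}(i),\sigma^{-1}(i+1)\}$ and $s_i=(i\,\,\,i+1)$, we define \dfn{toric promotion with reflections and refractions} by
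\[
\Theta(\sigma,i,\epsilon)=\begin{cases}
(s_i\circ\sigma,i+\epsilon,\epsilon)&\text{if $f$ is not an edge};\\
(\sigma,i+\epsilon,\epsilon)&\text{if $f$ is a reflection edge};\\
(s_i\circ\sigma,i-\epsilon,-\epsilon)&\text{if $f$ is a refraction edge}.
\end{cases}
\]
In keeping with the stone and coin diagrams of \cite{ADS,DMT}, we call $\sigma^{-1}(i+\frac12(1-\epsilon))$ the \dfn{coin vertex}.

The two main theorems of \cite{ADS} give the orbit sizes of $\Theta$ on forests and on balanced cycles. Unbalanced cycles, and other graphs, are posed as an open problem in \cite[Section~7.1]{ADS}. Defant and Liu \cite{DL} subsequently studied the homology of the trajectories when all edges are refraction edges. Among other things, they proved that all trajectories are contractible on a cycle of odd length and that this property survives the gluing of two graphs at a vertex. Seekamp \cite{Seekamp} treated graphs with no refraction edges. She showed how a tree or a complete graph attached by a bridge affects an orbit, and she found the orbit sizes for bridge sums and corona products of complete graphs with trees. These two articles are the closest precedents for our use of cut vertices.

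The difficulty with an unbalanced cycle is that a trip around it reverses the direction of the dynamics in the rest of the graph. We will obtain closed formulas whenever such a cycle is the only cycle in its component, and we will show that the problem becomes intractable once it is accompanied by balanced cycles.

\subsection{Particles and Slots}\label{subsec:particles}

Fix a state $(\sigma,i,\epsilon)$ with coin vertex $v$. We regard the vertices as \dfn{particles} on the circle $\R/N\Z$, whose integer points we call \dfn{slots}. Place $v$ at $x(v)=-\frac12$, and place each $u\neq v$ at the slot $x(u)\in\{0,\ldots,N-1\}$ congruent to $\sigma(u)-\sigma(v)-1$ modulo $n$. Let $v$ move with velocity $\epsilon$. A moving particle passes through its non-neighbors. When it reaches a neighbor, it stops, and the neighbor departs with the same velocity multiplied by the sign of the edge between them. We will see that one unit of time corresponds to one application of $\Theta$. This motion is just the beam of light of \cite[Section~3]{ADS}, written so that only one coordinate changes at a time.

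Only the particles in the connected component $K=(V_K,E_K)$ containing $v$ ever move. A \dfn{block} of $K$ is a bridge or a maximal $2$-connected subgraph, and its \dfn{gate} is its vertex closest to the coin vertex. The \dfn{slot of a bridge} is the slot of the endpoint that is not the gate. We say $K$ is a \dfn{cactus} if each block is a bridge or a cycle.

Let $C$ be a block that is a cycle of length $\ell$, with gate $v_0$. In the settings of our three formulas, all paths from $v$ to $v_0$ have the same sign; let $e_0$ be $\epsilon$ times this sign. List the vertices of $C$ in cyclic order as $v_0,\ldots,v_{\ell-1}$, choosing the direction so that a point leaving $x(v_0)$ with velocity $e_0$ reaches $x(v_1)$ before $x(v_{\ell-1})$. We read the indices of these vertices modulo $\ell$, and we define three sequences indexed by $k\in\Z$:
\begin{itemize}
\item $(x_k)$ has period $\ell-1$, and $x_k=x(v_k)$ for $1\leq k\leq\ell-1$;
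\item $a_k\in\{1,\ldots,N-1\}$ is congruent to $x_{k+1}-x_k$ modulo $N$;
\item $e_{k+1}=e_k\sgn(\{v_k,v_{k+1}\})$.
\end{itemize}
Let $p$ be the least period of $(a_k)$, which divides $\ell-1$. Define the integer $m$ by $a_0+\cdots+a_{\ell-2}=mN$. When $G=C$ and $(i,\epsilon)=(1,1)$, these are the statistics $p_\sigma$ and $m_\sigma$ of \cite{ADS}.

\subsection{Cycles}

Our first theorem settles the case singled out in \cite[Section~7.1]{ADS}.

\begin{theorem}\label{thm:cycle}
Let $G$ be an unbalanced cycle with $n$ vertices. The orbit of $\Theta$ containing $(\sigma,i,\epsilon)$ has size $pn(n-1)$ if $p$ is odd, and it has size
\[
\frac{pn(n-1)}{2}+\Bigg(\sum_{j=0}^{n-1}(-1)^je_j\Bigg)\Bigg(\sum_{k=0}^{p-1}(-1)^ka_k\Bigg)
\]
if $p$ is even.
\end{theorem}

\begin{example}
Let $n=7$ and $(i,\epsilon)=(1,1)$, and give $v_0,\ldots,v_6$ the labels $1,2,3,6,7,4,5$. Then $(a_0,a_1,\ldots)=(3,1,3,1,\ldots)$, so $p=2$. If all edges are refraction edges, the orbit has size $42+7\cdot2=56$. If $\{v_6,v_0\}$ is the only refraction edge, it has size $42+1\cdot 2=44$.
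\end{example}

\begin{remark}
If $n$ is even, then $p$ is odd, so the orbit has size $pn(n-1)$. By \cite[Theorem~1.7]{ADS}, the same state has an orbit of the same size when all $n$ edges are refraction edges. Hence, the cyclic sieving phenomenon of \cite[Corollary~1.9]{ADS} holds, with the same polynomial, for every unbalanced cycle of even length.
\end{remark}

\subsection{Unicyclic Graphs}

Suppose now that $K$ has exactly one cycle $C$. Let $\chi$ be the sum, over all $z\in V_K$, of the sign of the shortest path from $z$ to $C$; each vertex of $C$ contributes $1$. Let $b_{j,k}$ be the number of vertices of $K$ outside of $C$ whose shortest path to $C$ ends at $v_j$ with a bridge whose slot is one of $x_k+1,\ldots,x_k+a_k-1$ modulo $N$.

\begin{theorem}\label{thm:unicyclic}
Suppose $K$ has exactly one cycle $C$, that $C$ is unbalanced of length $\ell$, and that $G\neq C$. If $\ell$ is even, the orbit of $\Theta$ containing $(\sigma,i,\epsilon)$ has size
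\[
\frac{(\ell-1)|V_K|\,nN}{\gcd(n,(2m-\ell+1)\chi)}.
\]
If $\ell$ is odd, it has size
\[
\frac{n}{\gcd\big(n,\frac12(2m-\ell+1)\chi\big)}\Bigg(\frac{(\ell-1)|V_K|N}{2}+\sum_{j=0}^{\ell-1}\sum_{k=0}^{\ell-2}(-1)^{j+k}e_j(a_k+Nb_{j,k})\Bigg).
\]
\end{theorem}

\begin{example}
Let $G$ be a triangle $v_0,v_1,v_2$ of refraction edges with a leaf $z$ attached to $v_0$. Give $v_0,v_1,v_2,z$ the labels $1,2,3,4$, and let $(i,\epsilon)=(1,1)$. Then $(a_0,a_1)=(2,1)$ and $m=1$, and the only nonzero $b_{j,k}$ in the formula is $b_{0,0}=1$. The orbit has size $12+6=18$.
\end{example}

\subsection{Cacti}

Suppose $K$ is a cactus whose cycles are all balanced. For $u\in V_K$, let $\eta(u)$ be $\epsilon$ times the sign of any path from the coin vertex to $u$. We define a positive integer function $d_B$ on the vertices of each block $B$. If $B$ is a bridge, let $d_B(u)=N$. If $B$ is a cycle with statistics $\ell,m,p$, let
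\[
d_B(u)=\frac{pN}{\ell-1}\cdot\begin{cases}m&\text{if }\eta(u)=1;\\ \ell-1-m&\text{if }\eta(u)=-1.\end{cases}
\]
Call a function $D\colon V_K\to\Z_{>0}$ \dfn{admissible} if its restriction to each block $B$ is an integer multiple of $d_B$ and if, in the case $K\neq G$, all of its values are divisible by $N$. Since the blocks fit together in a tree, the first condition fixes $D$ up to a scalar. The admissible functions are therefore the multiples of a smallest one, which is found by taking a least common multiple.

\begin{theorem}\label{thm:balanced}
Suppose $K$ is a cactus whose cycles are all balanced, and let $D$ be the smallest admissible function. The orbit of $\Theta$ containing $(\sigma,i,\epsilon)$ has size
\[
\frac{n\sum_{u\in V_K}D(u)}{\gcd\big(n,\sum_{u\in V_K}\eta(u)D(u)\big)}.
\]
\end{theorem}

For a forest, $D$ is the constant $N$, and for a balanced cycle $C=G$, we have $D=d_C$. These two cases are the main theorems of \cite{ADS}. Together, Theorems~\ref{thm:cycle}, \ref{thm:unicyclic}, and \ref{thm:balanced} cover every graph with at most one cycle in each component, with no restriction on the refraction edges.

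All three formulas can be evaluated in polynomial time, and one would like a single such formula for all cacti. Unless every function in $\sharpP$ is computable in polynomial time, there is none.

\begin{theorem}\label{thm:complexity}
Consider the problem of computing the size of the orbit of $\Theta$ containing a given state, where the input graph is a cactus.
\begin{enumerate}
\item The problem is $\sharpP$-hard under polynomial-time Turing reductions, even for cacti with exactly one refraction edge.
\item The problem can be solved in polynomial time with a $\sharpP$ oracle.
\end{enumerate}
\end{theorem}

\subsection{Arbitrary Graphs}\label{subsec:traps}

Behind part (2) of Theorem~\ref{thm:complexity} is a description of the orbits that is valid for every graph. Assume $K$ has an edge, let $\mathcal B$ be its set of blocks, and lift the positions of the particles to $\R$. For $B\in\mathcal B$, discard the particles outside of $B$, set the gate of $B$ in motion, and let $\Gamma_B\colon\R\to\R^B$ record the positions of the particles of $B$ at all past and future times. Define
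\[
X=\{(t,\theta)\in\R^{\mathcal B}\times\R^{V_K}:\theta|_B=\Gamma_B(t_B)\text{ for all }B\in\mathcal B\}.
\]
We will see that each connected component of $X$ is a lift of an orbit of $\Theta$, and that our given orbit is among these. A \dfn{box} is a product of closed intervals, which may be unbounded. The \dfn{hull} of a set is the smallest box containing it. A box is a \dfn{trap} for $X$ if every path in $X$ that starts in the box stays in it.

\begin{theorem}\label{thm:traps}
For every graph, the hull of each component of $X$ is a trap, and distinct components have distinct hulls. Consequently, two points of $X$ lie in the same component if and only if they lie in the same traps.
\end{theorem}

Being a trap is a local condition, so this criterion does not require one to follow a trajectory.

\subsection{Outline}
Section~\ref{sec:particles} relates $\Theta$ to the motion of the particles. In Section~\ref{sec:traps}, we study $X$ and prove Theorem~\ref{thm:traps}. We prove Theorems~\ref{thm:cycle} and \ref{thm:unicyclic} in Section~\ref{sec:cycles}, Theorem~\ref{thm:balanced} in Section~\ref{sec:balanced}, and Theorem~\ref{thm:complexity} in Section~\ref{sec:complexity}. Section~\ref{sec:other} lists what remains open.

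\section{Particles}\label{sec:particles}

A \dfn{configuration} is a pair $(\theta,\epsilon)\in\R^V\times\{\pm1\}$ in which one coordinate $\theta_v$ lies in $\Z+\frac12$ and the other $N$ coordinates are integers that are distinct modulo $N$. We let $v$ move with velocity $\epsilon$ and follow the rule of Section~\ref{subsec:particles}, detecting collisions modulo $N$. After one unit of time, we have a configuration again. The motion run backward obeys the same rule, so every configuration lies on a \dfn{trajectory} defined for all real times.

Put $P=\sum_u\theta_u$. Define a state $\pi(\theta,\epsilon)=(\sigma,P+\frac\epsilon2,\epsilon)$ by setting $\sigma(v)=P+\frac12$ and setting $\sigma(u)=P+\frac12+k$ if $u$ is the $k$-th particle met on going upward around the circle from $v$. The coin vertex of this state is $v$. Let $\Lambda$ be the lattice of vectors in $\Z^V$ whose coordinates are all congruent modulo $N$.

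\begin{lemma}\label{lem:model}
The map $\pi$ is surjective, and it carries one unit of motion to one application of $\Theta$. We have $\pi(\theta,\epsilon)=\pi(\theta',\epsilon)$ if and only if $\theta'-\theta$ lies in $\Lambda$ and has coordinate sum divisible by $n$.
\end{lemma}

\begin{proof}
A state records exactly $\epsilon$, the moving particle, the order of the other particles as seen from it, and $P$ modulo $n$. This proves the last statement. For surjectivity, start with the positions $x(u)$, and add a multiple of $N$ to one of them to correct $P$ modulo $n$.

Negating $(\theta,\epsilon)$ replaces each label $j$ by $1-j$ and replaces $(i,\epsilon)$ by $(-i,-\epsilon)$. This operation commutes with $\Theta$, so we may assume $\epsilon=1$. Then $v$ has label $i$, and the particle $w$ that it is about to meet has label $i+1$. If $v$ and $w$ are not adjacent, then $P$ increases by $1$, and $w$ becomes the last particle above $v$. Thus, $v$ receives the label $i+1$, and $w$ receives $i+1+N\equiv i$. If they span a reflection edge, the same happens with the roles of $v$ and $w$ exchanged, so they keep their labels. In both cases, the index becomes $i+1$. If they span a refraction edge, then $P$ returns to its old value, $w$ moves downward, and $v$ is the first particle above it. Thus, their labels are swapped, and the index becomes $i-1$. No other label changes in any of the three cases.
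\end{proof}

Let $(\theta(T),\epsilon(T))$ be the configuration at time $T$. A positive integer $T$ is a \dfn{return} if $\epsilon(T)=\epsilon(0)$ and the \dfn{displacement} $\theta(T)-\theta(0)$ lies in $\Lambda$. The motion commutes with translations by $\Lambda$, so it permutes the finitely many translation classes of configurations. Hence, the returns are the multiples of the first return $T_0$. If $T_0$ has displacement $\delta$, then $jT_0$ has displacement $j\delta$, and neither $T_0$ nor $\delta$ depends on where we start along the trajectory. By Lemma~\ref{lem:model}, the corresponding orbit $\mathcal O$ of $\Theta$ has size
\begin{equation}\label{eq:size}
|\mathcal O|=\frac{nT_0}{\gcd\big(n,\sum_u\delta_u\big)}.
\end{equation}

\begin{lemma}\label{lem:reversal}
No orbit of $\Theta$ contains both $\pi(\theta,1)$ and $\pi(\theta,-1)$.
\end{lemma}

\begin{proof}
These two states are exchanged by the involution $\iota(\sigma,i,\epsilon)=(\sigma,i-\epsilon,-\epsilon)$, which satisfies $\iota\Theta\iota=\Theta^{-1}$. Suppose $\Theta^j\xi=\iota\xi$, and let $\xi'=\Theta^{\lfloor j/2\rfloor}\xi$. Then $\iota\xi'$ equals $\xi'$ or $\Theta\xi'$. Both are impossible, because $\iota$ changes $\epsilon$ and fixes $\sigma$, whereas $\Theta$ changes $\sigma$ whenever it changes $\epsilon$.
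\end{proof}

\section{Blocks and Traps}\label{sec:traps}

Fix an initial configuration, and assume $K$ has an edge. For a block $B$, let $S_B$ be the set of slots initially occupied by the vertices of $B$ other than the gate. Each vertex of $K$ other than the coin vertex is a non-gate vertex of exactly one block. Thus, the sets $S_B$ are disjoint, and the remaining slots belong to the motionless particles outside of $K$. At every moment of $\Gamma_B$, one particle is moving, and the others occupy $S_B$. We normalize time so that $\Gamma_B(t_B)$ is an integer vector exactly when $t_B$ is an integer. The initial configuration gives a point $\xx_0\in X$.

\begin{lemma}\label{lem:curves}
The set $X$ is a $2$-regular graph whose vertices are its integer points. Along each edge, one particle moves between consecutive integers. As one travels along a component of $X$, the vector $\theta$ follows a trajectory.
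\end{lemma}

\begin{proof}
At each point of $X$, all $N$ slots are occupied, so at most one of the $N+1$ particles is between slots. If there is such a particle $v$, then $t_B$ is a non-integer exactly for the blocks containing $v$. The point then lies on a segment in $X$ along which $v$ moves between two consecutive integers. These segments are the edges.

At an integer point of $X$, exactly one slot $s$ holds two particles, and only these two can move along an incident edge. We use the following observation: if a particle of a block $B'$ is at $s\notin S_{B'}$, then it is the moving particle of $\Gamma_{B'}$ and is passing straight through $s$.

Suppose first that the two particles lie in a common block $B$. Then $s\in S_B$. Increasing or decreasing $t_B$ gives exactly two moves, namely, those prescribed by the collision rule. By the observation, each extends uniquely to the other blocks containing the particle that moves. Suppose next that they lie in no common block, so they are not adjacent. One of them either lies outside of $K$ or is the only occupant of $s$ in the motion $\Gamma_B$ with $s\in S_B$; it cannot move. By the observation, the other passes straight through $s$ in each block containing it. In both cases, there are exactly two incident edges, and they follow the rule.
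\end{proof}

The gate of a block changes as the coin vertex changes, but the sets $S_B$ keep their meaning:
\begin{equation}\label{eq:gate}
\text{in each configuration coming from $X$, the non-gate particles of $B$ occupy $S_B$.}
\end{equation}
Indeed, this is clear for the blocks containing the moving particle. Proceeding outward by induction, the gate of any other block $B$ sits at a slot of the preceding block, so the other particles of $B$ must fill $S_B$.

To tell the components of $X$ apart, we need the \emph{mountain climbing theorem} \cite{Homma,Whittaker,GPY}; see \cite[Lemma~2]{SMV} for the following form. If $f_1,f_2\colon[0,1]\to[0,1]$ are continuous, piecewise linear, and fix $0$ and $1$, then there are maps $\psi_1,\psi_2$ with the same properties such that $f_1\circ\psi_1=f_2\circ\psi_2$. We record a standard consequence.

\begin{lemma}\label{lem:climb}
Let $Y_1,Y_2$ be compact connected polyhedra with piecewise linear height functions $h_i\colon Y_i\to[a,b]$, both surjective. In $Z=\{(y_1,y_2):h_1(y_1)=h_2(y_2)\}$, all points of height $a$ or $b$ lie in one component, and this component projects onto $Y_1$ and onto $Y_2$.
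\end{lemma}

\begin{proof}
If $a=b$, then $Z=Y_1\times Y_2$. Otherwise, take any $(y_1,y_2)\in Z$ of height $a$, any $(y_1',y_2')\in Z$ of height $b$, and any $z_i\in Y_i$. Choose a piecewise linear path $\lambda_i$ from $y_i$ to $y_i'$ through $z_i$. Applying the mountain climbing theorem to the rescaled functions $h_i\circ\lambda_i$ yields a path $(\lambda_1\circ\psi_1,\lambda_2\circ\psi_2)$ in $Z$ from $(y_1,y_2)$ to $(y_1',y_2')$. Its projections visit $z_1$ and $z_2$.
\end{proof}

\begin{proposition}\label{prop:compact}
Let $Q$ be a compact box. The hull of each component of $X\cap Q$ is a trap for $X\cap Q$, and distinct components have distinct hulls.
\end{proposition}

\begin{proof}
We use only the fact that the maps $\Gamma_B$ are continuous and piecewise linear, and we induct on the number of blocks. With one block, $X$ is parametrized by $t_B$, so the hull of a component meets $X$ in that component alone.

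If there are several blocks, divide them into two nonempty families whose unions are connected and share just one vertex $c$. Let $X_1,X_2$ be the sets defined from these families as $X$ was, and let $Q_1,Q_2$ be the corresponding projections of $Q$. Call $\theta_c$ the height. Then $X\cap Q$ consists of the pairs of points of $X_1\cap Q_1$ and $X_2\cap Q_2$ of equal height.

Let $\gamma$ be a component of $X\cap Q$ with hull $H$ and range of heights $[a,b]$, and pick $(\xx_1,\xx_2)\in\gamma$. For a closed interval $J\supseteq[a,b]$, let $Y_i(J)$ be the component of $\xx_i$ in $X_i\cap Q_i\cap\{\theta_c\in J\}$. Write $Y_i=Y_i([a,b])$. Since $\gamma$ projects into $Y_i$, the height maps $Y_i$ onto $[a,b]$. Since $\gamma$ has a point of height $a$, it is the component described in Lemma~\ref{lem:climb}. In particular, it projects onto $Y_i$, so the hull $H_i$ of $Y_i$ is the projection of $H$. By induction, $H_i$ determines $Y_i$. Therefore, $H$ determines $\gamma$.

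We claim that $Y_i([a,\infty))=Y_i$ for at least one $i$. If not, both of these sets rise above height $b$. For some $b'>b$, the height then maps both sets $Y_i([a,b'])$ onto $[a,b']$. Lemma~\ref{lem:climb} joins a point of $\gamma$ of height $a$ to a point of height $b'$ within $X\cap Q$, which is a contradiction. Similarly, $Y_i((-\infty,b])=Y_i$ for at least one $i$.

Now consider a piecewise linear path in $X\cap Q$ that starts in $H$. If its height leaves $[a,b]$, then some initial piece leaves $[a,b]$ while staying in $[a,\infty)$ or while staying in $(-\infty,b]$. By symmetry, assume the former, and choose $i$ with $Y_i([a,\infty))=Y_i$. By induction, $H_i$ is a trap for $X_i\cap Q_i\cap\{\theta_c\geq a\}$, so the height cannot exceed $b$ along this piece. This is a contradiction. Hence, the height stays in $[a,b]$. The inductive hypothesis applied to $Y_1$ and $Y_2$ now shows that the path stays in $H$.
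\end{proof}

To deduce Theorem~\ref{thm:traps}, let $H(\xx)$ and $H_Q(\xx)$ be the hulls of the components of $\xx$ in $X$ and in $X\cap Q$. By Lemma~\ref{lem:curves}, $H(\xx)$ is the union of the boxes $H_Q(\xx)$ over all compact boxes $Q$ containing $\xx$. A path in $X$ that starts in $H(\xx)$ lies in a large $Q$ and starts in $H_Q(\xx)$, so it stays in $H_Q(\xx)\subseteq H(\xx)$. Thus, $H(\xx)$ is a trap. Now suppose $\yy\in H(\xx)$ and $\xx\in H(\yy)$, as happens if the two hulls are equal or if the two points lie in the same traps. For large $Q$, we have $\yy\in H_Q(\xx)$ and $\xx\in H_Q(\yy)$. Both boxes are traps for $X\cap Q$, so they are equal, and $\xx$ and $\yy$ lie in the same component. Conversely, points of one component clearly lie in the same traps. This proves Theorem~\ref{thm:traps}.

\section{Cycles and Unicyclic Graphs}\label{sec:cycles}

Let $C$ be a block that is a cycle of length $\ell$. We use the notation of Section~\ref{subsec:particles}, and we let the gate $v_0$ start with velocity $e_0$. The next lemma makes precise the observation, used in \cite{ADS,DL}, that the coin circulates around a cycle in a fixed direction.

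\begin{lemma}\label{lem:moves}
The motion $\Gamma_C$ consists of \dfn{moves} indexed by $k\in\Z$, with the initial position in move $0$. In move $k$, the particle $v_k$ travels with velocity $e_k$ from $x_k$ to $x_{k+1}$, while $v_{k+j}$ rests at $x_{k+j}$ for $1\leq j\leq\ell-1$. The length and the signed displacement of this move are, respectively,
\begin{equation}\label{eq:move}
\tfrac N2+e_k\big(a_k-\tfrac N2\big)\qquad\text{and}\qquad a_k-\tfrac N2+e_k\tfrac N2.
\end{equation}
\end{lemma}

\begin{proof}
Our choice of the direction of $C$ says that $v_0$ starts on the arc described for move $0$. At the end of move $k-1$, the particle $v_{k-1}=v_{k+\ell-1}$ stops at $x_k=x_{k+\ell-1}$. One neighbor of $v_k$ is then a full lap away, so $v_k$ first meets its other neighbor, at $x_{k+1}$. The same reasoning applies backward in time. The move has length $a_k$ if $e_k=1$ and length $N-a_k$ if $e_k=-1$.
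\end{proof}

We call the moves $r\ell,\ldots,r\ell+\ell-1$ \dfn{round $r$}. For $0\leq j<\ell$, the particle $v_j$ travels from $x_{j+r}$ to $x_{j+r+1}$ in round $r$. Its velocity is $e_j$ if $C$ is balanced and is $(-1)^re_j$ if $C$ is unbalanced. In the unbalanced case, \eqref{eq:move} shows that if $R$ is an even multiple of $p$, then $R$ consecutive rounds displace every particle of $C$ by the same amount
\begin{equation}\label{eq:drift}
\frac{RN(2m-\ell+1)}{2(\ell-1)}.
\end{equation}

Assume now that $G=C$ is unbalanced. At a return, $v_0$ is moving, say in round $R>0$. Its velocity forces $R$ to be even. For $1\leq j\leq n-1$, the particle $v_j$ has gone from $x_j$ to $x_{j+R}$. These displacements agree modulo $N$, so $p$ divides $R$. Conversely, \eqref{eq:drift} shows that we have a return after exactly $R$ rounds whenever $R$ is an even multiple of $p$. The first return thus takes $R=\lcm(2,p)$ rounds. All $n$ coordinates of its displacement are equal, so \eqref{eq:size} and \eqref{eq:move} give
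\[
|\mathcal O|=T_0=\frac{RnN}{2}+\sum_{j=0}^{n-1}e_j\sum_{r=0}^{R-1}(-1)^ra_{j+r}.
\]
If $p$ is odd, then $R=2p$, and the terms indexed by $r$ and $r+p$ cancel. If $p$ is even, then $R=p$, and the inner sum is $(-1)^j\sum_{k=0}^{p-1}(-1)^ka_k$. This proves Theorem~\ref{thm:cycle}.

To attach trees, we need a version of \cite[Lemma~5.1]{ADS} for particles.

\begin{lemma}\label{lem:tree}
Suppose a bridge $\{u,w\}$ separates a tree containing $w$ from the rest of $K$, and suppose $u$ collides with $w$ at velocity $e$. Then each vertex $z$ of the tree makes exactly one lap, at velocity $e$ times the sign of the path from $u$ to $z$, after which $u$ resumes with velocity $e$.
\end{lemma}

\begin{proof}
The particle $w$ must make a full lap before it meets $u$ again. On the way, it collides once with each of its other neighbors. By induction on the size of the tree, each such collision triggers one lap by every vertex of the corresponding subtree, after which $w$ continues as before. The final collision with $u$ multiplies the velocity by $\sgn(\{u,w\})$ a second time.
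\end{proof}

Now assume the hypotheses of Theorem~\ref{thm:unicyclic}. By Lemma~\ref{lem:tree}, the coin reaches $v_0$, which then has velocity $e_0$. From that moment on, the particles of $C$ follow $\Gamma_C$ forward, pausing for excursions into the trees. We measure returns from such a moment.

Since $G\neq C$, either some particle lies outside of $K$ or $K$ has a bridge. In the latter case, \eqref{eq:gate} shows that the non-gate endpoint of the bridge is at its original slot at every return. In both cases, all displacements at a return are therefore divisible by $N$. The slots $x_1,\ldots,x_{\ell-1}$ are distinct, so the first return takes $R=\lcm(2,\ell-1)$ rounds. (This is indeed a return, since each excursion restores the slots of the particles in its tree.)

Let $b_j$ be the number of vertices outside of $C$ whose nearest vertex on $C$ is $v_j$, and put $A_{j,k}=a_k+Nb_{j,k}$. Including excursions, a move of $v_j$ from $x_k$ to $x_{k+1}$ takes time $A_{j,k}$ if it goes upward and time $N(1+b_j)-A_{j,k}$ if it goes downward. Since $\sum_j(1+b_j)=|V_K|$, we obtain
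\[
T_0=\frac{R|V_K|N}{2}+\sum_{j=0}^{\ell-1}e_j\sum_{r=0}^{R-1}(-1)^rA_{j,j+r}.
\]
If $\ell$ is even, then $R=2(\ell-1)$, and the inner sum vanishes. If $\ell$ is odd, then $R=\ell-1$, and the inner sum is $(-1)^j\sum_{k=0}^{\ell-2}(-1)^kA_{j,k}$.

By \eqref{eq:drift}, each particle of $C$ makes a net total of $W$ laps, where $W=2m-\ell+1$ for even $\ell$ and $W=\frac12(2m-\ell+1)$ for odd $\ell$. Its signed number of passes through the slot of any bridge is then also $W$. By Lemma~\ref{lem:tree}, the net number of laps made by a vertex $z$ is $W$ times the sign of the path from $z$ to $C$. Hence, $\sum_u\delta_u=NW\chi$. Since $N$ is coprime to $n$, Theorem~\ref{thm:unicyclic} follows from \eqref{eq:size}.

\section{Balanced Cacti}\label{sec:balanced}

Assume $K$ is a cactus whose cycles are all balanced. If $K$ is a single vertex, then $T_0=N$, and Theorem~\ref{thm:balanced} is immediate from \eqref{eq:size}. So assume $K$ has an edge. The sign of a walk in $K$ depends only on its endpoints, so each particle $u$ moves only with velocity $\eta(u)$. We orient each $\Gamma_B$ so that the same is true in it.

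For a bridge $B$, the two endpoints take turns making full laps in $\Gamma_B$; call one lap by each a \dfn{period}. For a cycle $B$, call $p$ consecutive rounds a period. In both cases, advancing time by one period translates $\Gamma_B$ by the vector $(\eta(u)d_B(u))_{u\in B}$. For a cycle, this follows from \eqref{eq:move}, since any $p$ consecutive terms of $(a_k)$ sum to $pmN/(\ell-1)$. The coordinates of this vector are congruent modulo $N$.

Along any component of $X$, all coordinates are monotone. In each direction of time, some particle travels infinitely far, and if one particle of a block does so, then they all do. Thus, the hull of every component is the whole space. By Theorem~\ref{thm:traps}, $X$ is connected.

We claim that the displacements of the returns are exactly the vectors $\eta D$ with $D$ admissible, extended by $0$ outside of $K$. Suppose $D$ is admissible. Translation by $\eta D$ shifts each $\Gamma_B$ by a whole number of periods, so $X$ contains a point whose position vector is $\theta(0)+\eta D$. Since $X$ is connected and the particles move monotonically, the trajectory reaches this point at time $\sum_uD(u)$, with velocity $\epsilon$. The coordinates of $\eta D$ are congruent modulo $N$ on each block and hence on $K$, and they are divisible by $N$ if $K\neq G$. So we have a return.

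Conversely, consider a return, and let $\rho$ be the common residue of its displacements modulo $N$. If $K\neq G$, then $\rho=0$. Every block has the same gate as it had initially. If $B$ is a bridge, then \eqref{eq:gate} gives $\rho=0$, so $\Gamma_B$ has advanced by a whole number of periods. If $B$ is a cycle, then by \eqref{eq:gate}, its gate is moving in $\Gamma_B$, say in round $R$. Then $x_{k+R}\equiv x_k+\rho\pmod N$ for all $k$, so $p$ divides $R$. The gate has also shifted by $\rho$, so it is as far along in its move as it was initially. Again, $\Gamma_B$ has advanced by a whole number of periods. If this number were $0$ for one block, it would be $0$ for all blocks, by connectedness. This proves the claim.

The first return therefore has $T_0=\sum_uD(u)$ and $\delta=\eta D$, where $D$ is the smallest admissible function. Substituting into \eqref{eq:size} proves Theorem~\ref{thm:balanced}.

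\section{Complexity}\label{sec:complexity}

\subsection{Hardness}

Suppose we are given positive integers $M_1,\ldots,M_\nu$ in unary and subsets $A_j\subseteq\Z/M_j\Z$. Call an integer \dfn{$j$-good} if its residue lies in $A_j$, and call it \dfn{good} if it is $j$-good for all $j$. Let $L=\lcm(M_1,\ldots,M_\nu)$, and let $F$ be the number of good residues modulo $L$.

Computing $F$ is $\sharpP$-hard, by an encoding that goes back to Stockmeyer and Meyer \cite{SM}. Given a $2$-CNF formula, assign the first few primes to its variables. Require the residue modulo each prime to be $0$ or $1$, and for each clause, require the residues modulo its primes to satisfy it. By the Chinese remainder theorem, $F$ is the number of satisfying assignments, which is $\sharpP$-hard to compute \cite{Valiant}. We will recover $F$ from two orbit sizes.

Take a $7$-cycle $C_0$ with exactly one refraction edge. For $1\leq j\leq\nu$, take a cycle $C_j$ of length $4M_j+1$ with only reflection edges. Name the vertices of $C_j$ in cyclic order $v_0^j,v_1^j,\ldots$, and glue the cycles into a chain by setting
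\[
u_1=v_0^0=v_0^1,\qquad u_{j+1}=v_2^j=v_0^{j+1}\quad(1\leq j<\nu),\qquad u_{\nu+1}=v_2^\nu.
\]
Form $G$ by attaching a leaf to $u_1$ with a reflection edge. Form $G'$ by attaching the leaf to $u_{\nu+1}$ instead. Both graphs are cacti with one refraction edge.

Divide the slots $0,\ldots,N-1$ into consecutive intervals $S_0,S_1,\ldots,S_\nu,\{s\}$ with $|S_0|=6$ and $|S_j|=4M_j$ for $j\geq1$. The cycle $C_j$ will use $S_j$, and the leaf will use $s$. For one of these cycles, call $k$ a \dfn{descent} if $x_{k+1}<x_k$. Call a move \dfn{long} if it goes upward and its index is a descent, or if it goes downward and its index is not a descent. A long move in $C_j$ passes once through every slot outside of $S_j$, and any other move stays within that interval. The statistic $m$ is the number of descents in a period of $(x_k)$.

Arrange the slots of $C_0$ so that $x_0>x_1>\cdots>x_5$, and take $e_0=1$. Then $m=5$. In every six rounds, starting from round $0$, the particle $u_1$ makes four long moves, in the directions
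\begin{equation}\label{eq:pattern}
\text{up, up, up, down.}
\end{equation}

For $j\geq1$, take $e_0=1$, and arrange the slots of $C_j$ so that the descents are the numbers $\beta_h$ ($h\in\Z$) given by
\[
\beta_{2y}=4y,\qquad \beta_{2y+1}=\begin{cases}4y+2&\text{if $y$ is $j$-good};\\4y+1&\text{otherwise}.\end{cases}
\]
This is possible because every nonempty proper subset of $\Z/4M_j\Z$ is the descent set of a cyclic arrangement: take a linear extension of the corresponding acyclic orientation of a cycle. In $\Gamma_{C_j}$, the long moves of $u_j$ occur in the rounds $\beta_h$. Say that $C_j$ has \dfn{phase} $h$ if $u_j$ is making its move of round $\beta_h$ and is outside of the interval spanned by $S_j$. The phase increases by $1$ when $u_j$ crosses this interval upward, and it decreases by $1$ when $u_j$ crosses it downward.

The long moves of $u_{j+1}=v_2^j$ in $\Gamma_{C_j}$ occur in the rounds $\beta_h-2$; we number them by $h$. When $C_j$ has phase $h$, the particle $u_{j+1}$ has completed its moves of all rounds before $\beta_h$. Its last completed long move therefore has the number
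\[
\varphi_j(h)=\begin{cases}h+1&\text{if $h=2y$ and $y$ is not $j$-good};\\h&\text{otherwise}.\end{cases}
\]

We start with $u_1$ moving upward, half a unit into move $0$ of $C_0$. We give $C_j$ the phase $h_j$, where
\begin{equation}\label{eq:phases}
h_{j+1}=\varphi_j(h_j)
\end{equation}
and $h_1=0$. In other words, we put $v_k^j$ at the slot $x_{\beta_{h_j}+k}$ of $C_j$ for $1\leq k\leq 4M_j$. This defines a configuration, and hence a state, for both $G$ and $G'$. Each long move of $u_{j+1}$ in $C_j$ carries it across $S_{j+1}$ exactly once. Thus, \eqref{eq:phases} holds whenever $u_1$ is moving outside of the interval spanned by $S_1$.

All edges outside of $C_0$ are reflection edges, so $u_1$ never changes direction during an excursion away from $C_0$. Hence, $\Gamma_{C_0}$ runs forward, and \eqref{eq:pattern} shows that in the rounds $6y,\ldots,6y+5$, the phase $h_1$ takes the successive values
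\begin{equation}\label{eq:h}
2y,\quad2y+1,\quad2y+2,\quad2y+3,\quad2y+2.
\end{equation}

Because of the leaf, all displacements at a return are divisible by $N$. So $C_0$ has made $6R$ rounds for some $R$, and each $h_j$ has changed by a multiple of $2M_j$. At that time, $h_j\in\{2R,2R+1\}$, whereas initially $h_j\in\{0,1\}$. It follows that $L$ divides $R$. Conversely, every $\varphi_j$ commutes with adding $2L$, so $R=L$ gives a return. At this first return, every particle has displacement $2LN$. This follows from \eqref{eq:drift} for $C_0$, from the $4L$ rounds made by $C_j$ for $j\geq 1$, and from Lemma~\ref{lem:tree} for the leaf. By \eqref{eq:size}, the orbit sizes $T$ and $T'$ in $G$ and $G'$ are equal to the first returns.

Apart from pauses, the particles other than the leaf move identically in $G$ and $G'$. The leaf uses $N$ units of time whenever its neighbor passes $s$. In $G$, this happens $4L$ times, by \eqref{eq:pattern}. For $G'$, let $\Phi=\varphi_\nu\circ\cdots\circ\varphi_1$. Then $\Phi(2y+1)=2y+1$, while $\Phi(2y)$ is $2y$ if $y$ is good and is $2y+1$ otherwise. As $h_1$ changes from $h$ to $h\pm1$, all particles of $C_1,\ldots,C_\nu$ move in one direction, so $u_{\nu+1}$ passes $s$ exactly $|\Phi(h\pm1)-\Phi(h)|$ times. By \eqref{eq:h}, the total number of passes is
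\[
\sum_{y=0}^{L-1}\Big(\Phi(2y+2)-\Phi(2y)+2\big(\Phi(2y+3)-\Phi(2y+2)\big)\Big)=2L+2F.
\]
Therefore,
\[
F=L+\frac{T'-T}{2N}.
\]
The two graphs and their states can be constructed in polynomial time, so this proves part (1) of Theorem~\ref{thm:complexity}.

\subsection{The Upper Bound}

We use a theorem of Toda and Watanabe \cite{TW}: if a property of pairs (input, witness) lies in the polynomial hierarchy and the witnesses have polynomial length, then the number of witnesses can be computed in polynomial time with a $\sharpP$ oracle.

Let $G$ be a cactus. By Lemma~\ref{lem:moves}, which holds for either choice of $e_0$, each $\Gamma_B$ repeats up to translation after at most $2n^3$ units of time. We can therefore test in polynomial time whether two integer points, written in binary, span an edge of $X$. There are $2n\cdot n!$ states, so one full period of our orbit is traced inside a cube $Q$ around $\xx_0$ with integer corners and side length $2^{O(n\log n)}$. The set $X\cap Q$ is a subgraph of $X$.

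The midpoint $(t,\theta)$ of an edge of $X$ determines the pair of states $\{\pi(\theta,1),\pi(\theta,-1)\}$. By Lemmas~\ref{lem:reversal} and \ref{lem:curves}, the orbit size is the number of distinct pairs determined by midpoints in the component of $\xx_0$ in $X\cap Q$. The hulls of the components of $X\cap Q$ have integer corners. By Proposition~\ref{prop:compact}, a midpoint $\yy\in Q$ lies in the component of $\xx_0$ if and only if every box $H\subseteq Q$ with integer corners satisfies at least one of the following conditions:
\begin{itemize}
\item some edge of $X\cap Q$ has exactly one endpoint in $H$, so $H$ is not a trap;
\item $H$ contains both or neither of $\xx_0$ and $\yy$.
\end{itemize}
The pairs to be counted are thus described by three quantifiers (there is a $\yy$, for all $H$, there is an edge) over strings of polynomial length, followed by a polynomial-time test. The theorem of Toda and Watanabe now gives part (2) of Theorem~\ref{thm:complexity}.

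\section{Other Directions}\label{sec:other}

\subsection{Other Blocks}
Theorem~\ref{thm:traps} takes the motions of the blocks as its input, so it gives no information when $G$ is $2$-connected. After cycles, the simplest such graphs are the \emph{theta graphs}, which consist of three internally disjoint paths with common endpoints. We have neither a formula nor a hardness result for them.

\begin{question}
Can the orbit sizes of $\Theta$ on theta graphs be computed in polynomial time?
\end{question}

\subsection{Recognizing Orbits}
Section~\ref{sec:complexity} shows that, on cacti, the problem of deciding whether two states share an orbit lies in the polynomial hierarchy. A positive answer to the next question would place the orbit size in $\sharpP$ itself.

\begin{question}
Given two states on a cactus, can one decide in polynomial time whether they lie in the same orbit of $\Theta$?
\end{question}

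\end{document}
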